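\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bW}{\mathbb W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\tw}{\mathsf t}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

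\title{Rigidity and ideals of the large $N$ vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeng constructed the large $N$ vertex algebra of $\cN=4$ super Yang--Mills theory in the Deligne category and showed that it quantizes a planar vertex Poisson algebra. We prove that, after BRST reduction, this quantization is unique up to a change of parameter. We give a presentation of the algebra by generators and relations and deduce that its field content and central charge determine it, as conjectured by Bonetti--Meneghelli and Gaberdiel--Li. We also find all its ideals. The algebra is simple for $N\notin\Z$. For $N\in\Z$ the nonzero proper ideals form a chain, each is generated by one Schur function, and the quotients are the BRST vertex algebras of $\fgl_{k|l}$ with $k-l=N$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the large $N$ vertex algebra of $\cN=4$ super Yang--Mills theory is rigid, and to describe exactly how it degenerates at integer $N$.

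Beem et al.\ \cite{Beem} attach to the $SU(n)$ theory a vertex algebra $\cV(\fsl_n)$, the relative BRST cohomology of a matrix $\beta\gamma$--$bc$ system. Costello and Gaiotto \cite{CG} studied its large rank limit. Zeng \cite{Zeng} defined the complex for an arbitrary rank $N$ by means of the Deligne category. He proved \cite[Theorem 5.1]{Zeng} that a Rees form of it, with a parameter $d$ in the role of $1/N^2$, is a deformation quantization of a planar vertex Poisson algebra.

That theorem produces one quantization, at the level of cochains. We show that in cohomology there is no other. Let $\widetilde\cW_d$ be the relative BRST cohomology of the Rees algebra at 't~Hooft parameter $\lambda=1$, with its free tensor factor removed. Let $\cP=\widetilde\cW_0$ be its planar limit.

\begin{theorem}\label{thm:quant}
Every graded deformation quantization of $\cP$ over $\C[[d]]$ is isomorphic to $\widetilde\cW_{d'}$ for exactly one series $d'\in d+d^2\C[[d]]$.
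\end{theorem}

The quantization is not assumed to have any supersymmetry, or even a conformal vector.

Up to rescaling, $\widetilde\cW_{1/\nu}$ is a member of a family $\cW_\nu$ of central charge $3(1-\nu)$, defined for all $\nu=N^2\in\C$. It is freely generated by one short multiplet of the small $\cN=4$ algebra in each degree $p\ge2$. Bonetti and Meneghelli \cite{BM} and Gaberdiel and Li \cite{GL} solved the Jacobi identities for this field content in low degrees. They conjectured that for generic central charge, and with no generator null, such an algebra exists and has no further parameter. We prove this under weaker hypotheses.

\begin{theorem}\label{thm:unique}
Let $V$ be an $\cN=4$ vertex algebra of central charge $3(1-\nu)$, strongly generated by the $\cN=4$ currents and at most one short multiplet of each degree $p\geq 3$. Suppose that the multiplet of degree $3$ has nonzero two-point function.
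\begin{enumerate}
\item If $\nu$ is not the square of an integer, then $V\cong\cW_\nu$.
\item If every degree occurs and $V$ is freely generated, then $V\cong\cW_\nu$.
\item If $\nu=n^2$ with $n\ge3$, and no degree $p>n$ occurs, then $V\cong\cV(\fsl_n)$.
\end{enumerate}
\end{theorem}

Finally, let $\cH_N$ be the relative cohomology of Zeng's complex at $N\in\C$, with the free factor retained. Let $X$ be one of the two bosonic matrix fields.

\begin{theorem}\label{thm:ideals}
If $N\notin\Z$, then $\cH_N$ is simple. If $N\in\Z$, then for all $k,l\ge0$ with $k-l=N$ the natural map $\cH_N\to\cV(\fgl_{k|l})$ is surjective. Its kernel $I_{k|l}$ is generated by the Schur function of $X$ for the rectangle with $k+1$ rows and $l+1$ columns. These are all the nonzero proper ideals, and $I_{k|l}\supsetneq I_{k+1|l+1}$.
\end{theorem}

The closest earlier result is due to He \cite{He}, who proved that $\cV(\fsl_n)$ is strongly generated by the multiplets of degrees $2,\dots,n$. This gives the surjectivity above for $l=0$. The simplicity of $\cV(\fsl_n)$ follows from work of Beem and Garner \cite{BG}. Our proof uses neither result. What it adds is the kernel, the case $l>0$, and the absence of other ideals. The answer parallels Coulembier's classification of tensor ideals in the Deligne category \cite{Cou}.

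In section \ref{sec:family} we compute the cohomology over a ring of three parameters. This is a small extension of known results. In section \ref{sec:pres} we prove that all relations of $\cW_\nu$ follow from the OPE of the cubic multiplet with itself. Our induction on Jacobi identities is modelled on Linshaw's treatment of $\cW_\infty$ \cite{Lin}, and on the presentation of the Hamiltonians on the plane used by Etingof, Kalinov and Rains \cite{EKR}. Here supersymmetry removes the higher relations, and no computer calculation is needed. Theorem \ref{thm:ideals} is proved in section \ref{sec:ideals}, and the other two theorems in section \ref{sec:rigid}.

We treat only the main example of \cite{Zeng}, and we use the relative complex, as in \cite{Beem,CG}. The further conjectures of \cite{BM} on the $R$-filtration and the wedge algebra are not proved here.

\section{Preliminaries}

All vertex algebras, modules and ideals are $\Z_2$-graded. We write $\partial$ for translation and $[\,,]$ for the supercommutator. Everything up to the end of section \ref{sec:pres} holds over any field containing $\C$.

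\subsection{Binary forms}

Let $S^p$ be the space of forms of degree $p$ in $x,y$, and put $\{f,g\}=f_yg_x-f_xg_y$. Then $S^2\cong\fsl_2$ acts on $S^p$, and ``equivariant'' refers to this action. Throughout,
\[
u,v\in S^1,\qquad \omega=\{u,v\}.
\]
The powers $u^p$ span $S^p$, and $\{S^p,S^q\}=S^{p+q-2}$ for $p,q\geq1$. By the Clebsch--Gordan rule, an equivariant map $B$ on $S^p\otimes S^q$ has a unique expansion
\begin{equation}\label{eq:CG}
B(u^p,v^q)=\sum_{r=0}^{\min(p,q)}\omega^rB_r(u^{p-r}v^{q-r})
\end{equation}
with $B_r$ equivariant. Moreover $B_r=0$ if and only if $B$ kills the summand $S^{p+q-2r}$. With $\theta=y\otimes x-x\otimes y$, polarization gives
\begin{equation}\label{eq:CGcoef}
B\bigl(\theta^r\cdot x^{p-r}\otimes x^{q-r}\bigr)=\frac{\binom{p+q-r+1}{r}}{\binom pr\binom qr}\,B_r(x^{p+q-2r}).
\end{equation}
Write $\theta^3=\sum_ie^i\otimes e_i$. This tensor is invariant and antisymmetric, and $\sum_i\{e^i,e_i\}=0$.

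\begin{lemma}\label{lem:forms}
Let $f$ run over $S^3$ and $h$ over $S^{q-1}$.
\begin{enumerate}
\item For $q\ge4$, the tensors $f\otimes\{f,h\}$ span $S^3\otimes S^q$.
\item For $q\ge2$, the tensors $\sum_ie^i\otimes\{e_i,h\}$ form the summand $S^{q-1}$ of $S^3\otimes S^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The span is a submodule, so we check that its four projections are nonzero. Up to a scalar, the $r$-th projection is $(\partial_y\otimes\partial_x-\partial_x\otimes\partial_y)^r$ followed by multiplication. For $f=x^3$ and $h=y^{q-1}$ it is nonzero when $r\le q-2$. This leaves $q=4$, $r=3$. There $f=x^3+y^3$ and $h=x^2y$ give $6(\partial_x^3-\partial_y^3)(6xy^3-3x^4)\ne0$.

(2) These tensors are the image of a nonzero equivariant map from $S^{q-1}$.
\end{proof}

\subsection{$\cN=4$ vertex algebras and short multiplets}

An \emph{$\cN=4$ vertex algebra} of central charge $-3\kappa$ is a conformal vertex algebra $(V,L)$ of this central charge with Virasoro primaries $J:S^2\to V_1$ (even) and $G^\pm:S^1\to V_{3/2}$ (odd). Up to skew-symmetry, their only nonzero singular products are
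\begin{equation}\label{eq:N4}
\begin{gathered}
J(f)_{(0)}J(g)=J(\{f,g\}),\qquad J(u^2)_{(1)}J(v^2)=2\kappa\omega^2,\\
J(f)_{(0)}G^\pm(u)=G^\pm(\{f,u\}),\qquad G^+(u)_{(0)}G^-(v)=\tfrac12\partial J(uv)-\omega L,\\
G^+(u)_{(1)}G^-(v)=J(uv),\qquad G^+(u)_{(2)}G^-(v)=\kappa\omega.
\end{gathered}
\end{equation}
The modes $L_{-1},L_0,L_1,J_{(0)},G^\pm_{(0)},G^\pm_{(1)}$ define an action of $\fg=\mathfrak{psl}_{2|2}$. We call the eigenvalue of $J(xy)_{(0)}$ the \emph{charge}, and that of
\begin{equation}\label{eq:twist}
\tw=L_0-\tfrac12J(xy)_{(0)}=[G^+(x)_{(0)},G^-(y)_{(1)}]
\end{equation}
the \emph{twist}. If $a$ has twist $t$, then $a_{(m)}$ changes the twist by $t-m-1$.

\begin{definition}
A \emph{short multiplet of degree $p$} is an even equivariant map $W:S^p\to V_{p/2}$ such that $G^\pm(u)_{(0)}W(u^p)=0$ and $G^\pm(u)_{(1)}W(v^p)=0$ for all $u,v$.
\end{definition}

\begin{lemma}\label{lem:short}
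There are equivariant maps $W^\pm$ on $S^{p-1}$ and $T$ on $S^{p-2}$ with
\begin{equation}\label{eq:mult}
G^\pm(u)_{(0)}W(f)=W^\pm(\{u,f\}),\quad
G^+(u)_{(0)}W^-(g)=T(\{u,g\})+\tfrac1p\partial W(ug).
\end{equation}
The $4p$ components of $W,W^\pm,T$ span over $\C[\partial]$ the $\fg$-module generated by $W$.
\end{lemma}

\begin{proof}
The formulas follow from \eqref{eq:CG} and $[G^+(x)_{(0)},G^-(y)_{(0)}]=\partial$. The modes $G_{(0)}$ anticommute up to multiples of $\partial$, and $G^\pm(x)_{(0)}$ kill $w=W(x^p)$. So these modes preserve the $\C[\partial]$-span of $w$, $G^\pm(y)_{(0)}w$ and $G^+(y)_{(0)}G^-(y)_{(0)}w$. Now apply $\fsl_2$ and the PBW theorem.
\end{proof}

For example, $J$ is a short multiplet with $W^\pm=G^\pm$ and $T(1)=-L$. When we say that multiplets strongly or freely generate an algebra, we mean that their components do.

We call $V$ \emph{positive} if its weight spaces are finite-dimensional, all twists are nonnegative, and $\ker\tw$ is even. In that case a vector of twist zero is killed by $J(x^2)_{(0)}$, $G^\pm(x)_{(0)}$ and all $G_{(1)}$. If its weight is $p/2$, it is therefore $W(x^p)$ for a unique short multiplet $W$.

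\section{The large $N$ vertex algebra}\label{sec:family}

\subsection{A three-parameter family}

The algebra of \cite[\S4.3, \S5.1]{Zeng} is built from matrix fields $X,Y,b,c$ with
\[
Y^i_j(z)X^k_l(w)\sim b^i_j(z)c^k_l(w)\sim\frac{\hbar\,\delta^i_l\delta^k_j}{z-w}.
\]
As a $\C[N,\hbar]$-module, it is the free supercommutative algebra on the traces of nonempty cyclic words in these fields and their derivatives. Products are computed by Wick's theorem. Adjoin an invertible variable $\rho$ and put
\[
\tr=\rho\Tr,\qquad d=\hbar\rho,\qquad s=\hbar/\rho,\qquad\lambda=\rho N.
\]
Perform the Wick contractions one at a time. A contraction either merges two traces, with a factor $d$, or splits one trace, with a factor $s$. An empty trace equals $\lambda$. So the products of traces $\tr$ span a vertex algebra over $R=\C[d,s,\lambda]$. Its singular products are divisible by $d$, because the first contraction is a merger. This is the argument of \cite[Theorem 5.1]{Zeng}, whose Rees algebra is the case $s=1$.

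Put $\psi^+=b$ and $\psi^-=\partial c$, and define $Z(u)$ linearly by $Z(x)=X$, $Z(y)=Y$. The \emph{relative complex} $\cC$ is the subalgebra whose letters are $X,Y,\psi^\pm$ and their derivatives. Its differential is
\[
Q=d^{-1}\tr\bigl(bcc+c[X,Y]\bigr)_{(0)}.
\]
We use the following standard facts \cite{Beem}, \cite[\S\S4.3--4.4]{Zeng}. Each is a polynomial identity in $N$, and so follows from the case of large integer $N$. The operator $Q$ preserves $\cC$ and squares to zero. The fields
\[
J(uv)=d^{-1}\tr Z(u)Z(v),\qquad G^\pm(u)=d^{-1}\tr\psi^\pm Z(u)
\]
are closed and define an $\cN=4$ structure on $\cC[d^{-1}]$ with $\kappa=N^2$. The fields $W(u^p)=\tr Z(u)^p$ are closed and form short multiplets.

The action of $\fg$ is defined over $R$. Let $\bW_p$ be the $\fg$-module generated by the multiplet of degree $p$. The letter $X$ has twist $0$, while $Y$, $\psi^\pm$ and $\partial$ have twist $1$.

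\subsection{BRST cohomology}

Let $F_k$ be the filtration of $\cC$, and of its cohomology, by the number of letters. Then $(F_k)_{(m)}F_l$ lies in $F_{k+l}$, and in $F_{k+l-2}$ if $m\ge0$.

\begin{prop}\label{prop:free}
For every commutative $R$-algebra $R'$, the cohomology $H(\cC\otimes_RR',Q)$ is freely generated by the multiplets $\bW_p$, $p\ge1$. If $\bW_p$ is given degree $p$, then $F_k$ is spanned by the ordered monomials of degree at most $k$.
\end{prop}

\begin{proof}
Let $Q_0$ be the part of $Q$ with one contraction. It adds one letter, while the other parts remove letters. It is a derivation which preserves single traces and does not involve $d,s,\lambda$.

By \cite[Proposition 5.1]{Zeng}, the single traces in all letters form the cyclic cochain complex of $\C[z,\epsilon_1,\epsilon_2]$. Here $z$ has weight $1$, and the odd variables $\epsilon_i$ have weight $1/2$. Omitting the letter $c$ gives the reduced complex. Its cohomology in word length $p$ is dual to the space of closed $p$-forms on this superalgebra \cite[\S\S2.2, 3.2, 5.4]{Loday}. Let $P_p$ be the Poincar\'e series of that space, with $t$ recording weight $1/2$. The Poincar\'e lemma gives $P_0=1$ and
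\[
P_p+P_{p+1}=\frac{(1+t)^2\,t^p\,(p+1+pt)}{1-t^2}.
\]
Hence
\[
P_p=t^p\,\frac{(p+1)+2pt+(p-1)t^2}{1-t^2},
\]
which counts the spanning set of Lemma \ref{lem:short}.

Evaluation on $1\times1$ matrices, which we call \emph{abelianization}, kills the image of $Q_0$. The leading terms of $\partial^kW$, $\partial^kW^\pm$ and, for $p\geq2$, $\partial^kT$ have nonzero abelianizations. These are distinguished by weight, ghost number and $\fsl_2$-type. So they are independent, and the leading terms form a basis of the single-trace cohomology.

Thus the ordered monomials in the $\bW_p$ are $Q$-cocycles whose leading terms form a basis of the $Q_0$-cohomology. The filtration is finite in each weight, so the proposition follows.
\end{proof}

\begin{remark}
The classical cohomology was found in \cite[Appendix D]{CG}. A complete proof, with the quantum lifting over $\C[N^{\pm1}]$, is in \cite{He}. We need the version over $R$ in order to reach $d=0$, $s=0$ and $\lambda=0$.
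\end{remark}

We record two consequences. First, the spanning set of Lemma \ref{lem:short} is a basis of $\bW_p$. So a short multiplet of degree $p$ in any $V$ extends uniquely to a $\fg$-map $\bW_p\to V$. Second, abelianization is injective on single-trace $Q_0$-cohomology. It turns a single contraction that leaves no empty trace into $d$ times the bracket of the rank one vertex Poisson algebra, where $Y_{(0)}X=\psi^+_{(1)}\psi^-=1$.

Let $\cH_N$ denote the cohomology at $(d,s,\lambda)=(1,1,N)$.

\subsection{Removing the free fields}

Set $\lambda=1$. The traceless letters $\bar\varphi=\varphi-\tr\varphi$ have no contraction with the one-letter traces, and $Q$ is unchanged if all letters are made traceless. The passage to traces of traceless letters is triangular. So the cohomology factors as $\cF\otimes\cW$, where $\cF$ is the free field algebra generated by $\bW_1$, and $\cW$ is freely generated by the multiplets $\tr\bar Z(u)^p$, $p\ge2$. When working in $\cW$, we use the symbols $W$ and $\bW_p$ for these multiplets, with $W(u)=0$. We put $w_p=W(x^p)$.

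\begin{definition}
Let $\cW_\nu$ be the specialization of $\cW$ at $(d,s)=(1,\nu)$, and $\widetilde\cW_d$ its specialization at $s=1$. Let $\cP$ be $\widetilde\cW_0$ with the brackets induced by $d^{-1}a_{(m)}b$, $m\geq0$.
\end{definition}

The algebra $\cW_\nu$ is a positive $\cN=4$ vertex algebra with $\kappa=\nu-1$. By Proposition \ref{prop:free}, $\widetilde\cW_d$ is a flat quantization of $\cP$. Multiplying each letter by $d^{-1/2}$ gives $\widetilde\cW_d\cong\cW_{1/d}$ for $d\ne0$. Rescaling the trace as well gives $\cH_N\cong\cF\otimes\cW_{N^2}$ for $N\ne0$.

The order of the letters in a trace of $X$'s and $Y$'s is irrelevant modulo the image of $Q_0$. A single contraction of traceless letters therefore gives
\begin{equation}\label{eq:lead}
d^{-1}W(u^p)_{(0)}W(v^q)\equiv pq\,\omega\bigl(W(u^{p-1}v^{q-1})-W(u^{p-1})W(v^{q-1})\bigr)
\end{equation}
modulo $F_{p+q-3}$. Since $F_q$ has no vector of charge $q+1$, we get exactly
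\begin{equation}\label{eq:raise}
d^{-1}W(x^2y)_{(0)}w_q=q\,(w_{q+1}-w_2w_{q-1}).
\end{equation}
In particular $\bW_2$ and $\bW_3$ generate $\cW_\nu$.

For $a\in\bW_p$, $b\in\bW_q$ and $m\geq0$, the \emph{linear part} of $a_{(m)}b$ is its component in $\bW_{p+q-2}$ in the monomial basis. The projection $F_{p+q-2}\to\bW_{p+q-2}$ commutes with $\fg$. In $\cW_\nu$ the linear parts are
\begin{equation}\label{eq:linear}
W(f)_{(0)}W(g)\mapsto W(\{f,g\}),\qquad W(f)_{(0)}W^\pm(g)\mapsto W^\pm(\{f,g\}).
\end{equation}
The first formula is \eqref{eq:lead}, and the second follows by applying $G^\pm(u)_{(0)}$ to it. For $m>0$ the $m$-th products of these fields have zero linear part, by weight.

\section{Generators and relations}\label{sec:pres}

\subsection{The cubic multiplet}

Let $V$ be an $\cN=4$ vertex algebra with $\kappa=\nu-1$, and put
\[
C=\tfrac12J(x^2)_{(-1)}J(y^2)+\tfrac12J(y^2)_{(-1)}J(x^2)-J(xy)_{(-1)}J(xy).
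\]

\begin{definition}
A short multiplet $W$ of degree $3$ has \emph{type $\tau$} if $J_{(m)}W=0$ for $m\ge1$, $W_{(m)}W=0$ for $m\ge3$, and there is a short multiplet $U$ of degree $4$ with
\begin{equation}\label{eq:cubic}
\begin{aligned}
W(u^3)_{(2)}W(v^3)&=3\tau(\nu-1)(\nu-4)\,\omega^3,\\
W(u^3)_{(1)}W(v^3)&=9\tau(\nu-4)\,\omega^2J(uv),\\
W(u^3)_{(0)}W(v^3)&=9\omega\,U(u^2v^2)+\tfrac92\tau(\nu-4)\,\omega^2\partial J(uv)-3\tau\omega^3(\nu L+2C).
\end{aligned}
\end{equation}
\end{definition}

Multiplying $W$ by $t$ multiplies $\tau$ by $t^2$.

\begin{lemma}\label{lem:cubic}
Suppose that $V$ is positive, $V_0$ is spanned by the vacuum, $V_{1/2}=0$, $V_1=J(S^2)\neq0$, and $L,C$ span the even $\fsl_2$-invariants of $V_2$. Then every short multiplet of degree $3$ has type $\tau$ for some $\tau$. The cubic generator of $\cW_\nu$ has type $1$, with $U(u^4)=W(u^4)-J(u^2)_{(-1)}J(u^2)$.
\end{lemma}

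\begin{proof}
The vanishing conditions hold by weight. By \eqref{eq:CG} and skew-symmetry, the three products have the form
\[
g\omega^3,\qquad a\omega^2J(uv),\qquad 9\omega U(u^2v^2)+\tfrac a2\omega^2\partial J(uv)+\omega^3\Xi,
\]
where $\Xi=\alpha L+\beta C$. The map $U$ is short by positivity.

Applying $J(uv)_{(1)}$ and $G^+(v)_{(0)}$ to the second product gives
\[
3g=a(\nu-1),\qquad W^+(u^2)_{(1)}W(v^3)=\tfrac a3\,\omega^2G^+(v).
\]
By \eqref{eq:CGcoef} we have $4\Xi=\sum_iW(e^i)_{(0)}W(e_i)$, and then
\begin{align*}
4J(x^2)_{(1)}\Xi&=\textstyle\sum_iW(\{x^2,e^i\})_{(1)}W(e_i)=-6\cdot\tfrac{10}9\,aJ(x^2),\\
4G^+(x)_{(1)}\Xi&=\textstyle\sum_iW^+(\{x,e^i\})_{(1)}W(e_i)=-3\cdot2\cdot\tfrac a3\,G^+(x).
\end{align*}
On the other hand $J_{(1)}L=J$ and $G_{(1)}L=\frac32G$. The Sugawara computation at level $-\kappa/2$ gives $J_{(1)}C=2(\nu-5)J$ and $G_{(1)}C=-3G$. Hence
\[
\alpha+2(\nu-5)\beta=-\tfrac53a,\qquad\tfrac32\alpha-3\beta=-\tfrac12a.
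\]
Writing $\beta=-6\tau$, we find $a=9\tau(\nu-4)$ and $\alpha=-3\tau\nu$. This is \eqref{eq:cubic}.

For $\cW_\nu$, use \eqref{eq:lead}. The invariant component of $J(u^2)J(v^2)$ is $\frac23\omega^2C$, so $\beta=-6$. The formula for $U$ follows from \eqref{eq:raise}.
\end{proof}

\subsection{The universal property}

\begin{theorem}\label{thm:pres}
Let $V$ be any $\cN=4$ vertex algebra of central charge $3(1-\nu)$, and let $W'$ be a short multiplet of degree $3$ and type $1$ in $V$. There is a unique homomorphism $\cW_\nu\to V$ that preserves $J,G^\pm,L$ and sends the cubic generator to $W'$.
\end{theorem}

Uniqueness follows from \eqref{eq:raise}. For existence, choose a short multiplet in $V$ of each degree $p\ge2$. In degrees $2,3,4$ take $J$, $W'$ and
\[
u^4\mapsto U'(u^4)+J(u^2)_{(-1)}J(u^2),
\]
where $U'$ comes from \eqref{eq:cubic}. The last map is short by \eqref{eq:N4}. In higher degrees start with zero; we will correct these choices one at a time.

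The choices give $\fg$-maps $\phi:\bW_p\to V$. Extend them to a linear map $\phi:\cW_\nu\to V$ by substitution in ordered monomials, and put
\[
\delta_m(a,b)=\phi(a)_{(m)}\phi(b)-\phi(a_{(m)}b).
\]
Call $\phi$ \emph{$n$-good} if $\delta_m(\bW_p,\bW_q)=0$ whenever $m\ge0$ and $p+q<n$.

\begin{lemma}\label{lem:good}
Suppose that $\phi$ is $n$-good, and let $p+q=n$.
\begin{enumerate}
\item If $k+l<n$, then $\delta_m(F_k,F_l)=0$ for all $m\in\Z$. On $F_{n-1}$, the map $\phi$ commutes with $\fg$.
\item If $a\in\bW_p$, $b\in F_q$ and $m\ge0$, then $\delta_m(a,b)$ and $\delta_m(b,a)$ depend only on the component of $b$ in $\bW_q$.
\item If $\delta_m(W(S^p),W(S^q))=0$ for all $m\ge0$, then $\delta_m(\bW_p,\bW_q)=0$ for all $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a word in the modes of generators, of total degree less than $n$, applied to the vacuum. We claim that $\phi$ sends it to the corresponding word in $V$. If the modes are ordered, with the nonnegative ones on the right, this holds by definition. Reordering produces modes of products $a_{(j)}a'$ of generators, $j\geq0$, and $\phi$ respects these products. Their modes expand into words by the formula for normally ordered products, in the same way in both algebras. The total degree has dropped by at least $2$, so the claim follows by induction.

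The claim gives the first part of (1). It gives the second because $\fg$ kills the vacuum and acts on modes of generators through its action on the $\bW_p$.

For (2), let $b$ be a monomial outside $\bW_q$. Then all its factors have degree less than $q$. Commute $a_{(m)}$ through them to the vacuum. Every commutator is respected by $\phi$ and leaves words of degree at most $n-2$. So $\delta_m(a,b)=0$, and $\delta_m(b,a)=0$ by skew-symmetry.

By (1), the maps $\delta_m$ on $\bW_p\otimes\bW_q$, $m\geq0$, obey the same rules with respect to $\partial$ and $\fg$ as the $m$-th products. For (3), apply $G^\pm(u)_{(0)}$ and $G^+(u)_{(0)}G^-(u)_{(0)}$ to $\delta_m(W(u^p),W(v^q))=0$. They kill the first argument, so \eqref{eq:mult} gives $\delta_m(W(S^p),\bW_q)=0$. The set of $a\in\bW_p$ with $\delta_m(a,\bW_q)=0$ for all $m\geq0$ is stable under $\partial$ and the $G_{(0)}$. So it is all of $\bW_p$.
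\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
Abbreviate
\[
\delta_m(f,g)=\delta_m(W(f),W(g)),\qquad\delta^\pm_m(f,g)=\delta_m(W(f),W^\pm(g)).
\]
Let $\phi$ be $n$-good, and let $f,g,h$ have total degree $n+2$. Suppose that $\phi$ respects the singular products of any two of $W(f),W(g),W(h)$. This is automatic if all three degrees are at least $3$. The zero mode of $W(f)$ is a derivation of $W(g)_{(m)}W(h)$, and the same holds in $V$. Subtracting the two identities, and using Lemma \ref{lem:good}(2) and \eqref{eq:linear}, we get
\begin{equation}\label{eq:cocycle}
\delta_m(\{f,g\},h)+\delta_m(g,\{f,h\})=
\begin{cases}\delta_0(f,\{g,h\}),&m=0,\\0,&m>0.\end{cases}
\end{equation}
In the same way, \eqref{eq:cocycle} holds for $\delta^\pm$ when $f,g\in S^3$, $h\in S^{n-5}$ and $n\ge7$.

\smallskip
\emph{Step 1: if $n\ge6$ and $\delta_m(S^3,S^{n-3})=0$ for all $m\ge0$, then $\phi$ is $(n+1)$-good.}
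Take $f\in S^3$ and $g\in S^{p-1}$ in \eqref{eq:cocycle}. By induction on $p$, we get $\delta_m(S^p,S^{n-p})=0$ for $3\le p\le n-3$. We may now also take $f\in S^3$ and $g\in S^2$, which gives $\delta_m(S^2,S^{n-2})=0$. Conclude by Lemma \ref{lem:good}(3) and skew-symmetry.

The initial $\phi$ is $5$-good by the $\cN=4$ relations. It is $6$-good by Lemma \ref{lem:good}(3), since $J_{(m)}W'=0$ for $m\geq1$. It is $7$-good by \eqref{eq:cubic} and Step 1. From now on let $\phi$ be $n$-good with $n\ge7$, and put $q=n-3$.

\smallskip
\emph{Step 2: higher poles.}
Taking $f=g\in S^3$ in \eqref{eq:cocycle} gives $\delta_m(f,\{f,h\})=0$ for $m>0$. By Lemma \ref{lem:forms}(1), $\delta_m(S^3,S^q)=0$ for $m>0$. Applying $G^\pm(v)_{(0)}$ to $\delta_1(u^3,v^q)=0$ gives $\delta_1(W^\pm(S^2),W(S^q))=0$. Hence, for $f\in S^3$ and $g\in S^q$,
\[
G^\pm(u)_{(1)}\delta_0(f,g)=\delta_1\bigl(W^\pm(\{u,f\}),W(g)\bigr)=0.
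\]
Expand $\delta_0$ on $S^3\otimes S^q$ into components $B_0,\dots,B_3$ as in \eqref{eq:CG}. The vector $\xi_r=B_r(x^{n-2r})$ has twist $r-1$ and is killed by all $G_{(1)}$. By \eqref{eq:twist},
\begin{equation}\label{eq:kill}
\text{if $r\ne1$ and $G^+(x)_{(0)}\xi_r=0$, then $B_r=0$.}
\end{equation}

\smallskip
\emph{Step 3: $B_0=B_2=0$.}
We have $\xi_0=\delta_0(x^3,x^q)$, so \eqref{eq:kill} gives $B_0=0$. Summing \eqref{eq:cocycle} for $m=0$ over $(f,g)=(e^i,e_i)$ gives
\begin{equation}\label{eq:trace}
\textstyle\sum_i\delta_0(e^i,\{e_i,h\})=0,\qquad\sum_i\delta_0^+(e^i,\{e_i,h'\})=0
\end{equation}
for $h\in S^{q-1}$ and $h'\in S^{q-2}$. By Lemma \ref{lem:forms}(2), the first equation says that $B_2=0$.

\smallskip
\emph{Step 4: removing $B_1$.}
Put $\varepsilon=B_1/3q$. In charge $n-2$ the component $B_3$ does not contribute, so there $\delta_0(f,g)=\varepsilon(\{f,g\})$ on $S^3\otimes S^q$. By \eqref{eq:cocycle} and the Jacobi identity, the same formula holds for the pair $(x^4,x^{n-5}y)$. Thus
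\[
\delta_0(x^3,x^{n-4}y)=-3\varepsilon(x^{n-2}),\qquad\delta_0(x^4,x^{n-5}y)=-4\varepsilon(x^{n-2}).
\]
Apply $G^\pm(x)_{(0)}$ and put $\zeta=G^\pm(x)_{(0)}\varepsilon(x^{n-2})$. We obtain
\[
\delta_0^\pm(x^3,x^{n-4})=3\zeta,\qquad\delta_0^\pm(x^4,x^{n-5})=4\zeta.
\]
Now \eqref{eq:cocycle} for $\delta_0^\pm$ with $(f,g,h)=(x^2y,x^3,x^{n-5})$ reads $12\zeta+3(n-5)\zeta=0$. So $\zeta=0$, and $\varepsilon$ is a short multiplet.

Add $\varepsilon$ to the chosen multiplet of degree $n-2$. This does not change $\phi$ on $F_{n-3}$, so $\phi$ is still $n$-good and Steps 2 and 3 still apply. By \eqref{eq:linear}, we now have $B_1=0$.

\smallskip
\emph{Step 5: $B_3=0$.}
At this point $\delta_0(u^3,v^q)=\omega^3B_3(v^{q-3})$. Applying $G^+(u)_{(0)}$ gives
\[
q\,\delta_0^+(u^3,v^{q-1})=\omega^2\,G^+(u)_{(0)}B_3(v^{q-3}).
\]
By \eqref{eq:trace} and Lemma \ref{lem:forms}(2), the component $r=2$ of the left side vanishes. Dividing by $\omega^2$ and setting $u=v=x$, we get $G^+(x)_{(0)}\xi_3=0$. So $B_3=0$ by \eqref{eq:kill}.

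\smallskip
By Step 1, $\phi$ is now $(n+1)$-good. Each multiplet is corrected only once, so the maps $\phi$ stabilize on every $F_k$. The limit is a homomorphism by Lemma \ref{lem:good}(1).
\end{proof}

\section{Ideals}\label{sec:ideals}

In this section we work in $\cH_N$, and the letters are not traceless. The subspace of twist zero is $\Lambda=\C[w_1,w_2,\dots]$ with $w_p=\Tr X^p$. We identify it with the ring of symmetric functions, the $w_p$ being power sums, and write $\chi_\mu$ for the Schur functions. Let $\Lambda_{k|l}$ be the span of the $\chi_\mu$ with $\mu_{k+1}>l$.

\subsection{Vectors of twist zero}

\begin{lemma}\label{lem:meet}
Every nonzero ideal of $\cH_N$ meets $\Lambda$ nontrivially.
\end{lemma}

\begin{proof}
Take a nonzero homogeneous vector of least twist in the ideal, and evaluate its leading term on diagonal $r\times r$ matrices. We get a differential polynomial $P$ in $X_i,Y_i,\psi_i^\pm$, $1\le i\le r$. For large $r$ it is nonzero, since the generators and their derivatives have linearly independent abelianizations. The vector is killed by all modes that lower the twist. So for $j\ge1$, $P$ is killed by the Poisson modes
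\[
\textstyle(\sum_iX_i^{j+1})_{(m)}\ \ (m\ge0),\qquad(\sum_i\psi_i^\pm X_i^j)_{(m)},\ \ (\sum_iX_i^jY_i)_{(m)}\ \ (m\ge1).
\]
Suppose that $m$ is the largest order for which some $\partial^mY_i$ occurs in $P$. The first family gives $\sum_iX_i^j\,\partial P/\partial(\partial^mY_i)=0$ for all $j\geq1$. This is impossible, because the Vandermonde determinant is not a zero divisor. So $P$ does not involve the $Y_i$. In the same way, the second family excludes the fermions, and then the third excludes $\partial^mX_i$ for $m\ge1$. Thus the twist is zero.
\end{proof}

\begin{lemma}\label{lem:schur}
If $I$ is a nonzero proper ideal of $\cH_N$, then $I\cap\Lambda=\Lambda_{k|l}$ for some integers $k,l\ge0$ with $k-l=N$.
\end{lemma}

\begin{proof}
The space $I\cap\Lambda$ is stable under multiplication by $w_p$, and under $\nabla=(\Tr Y)_{(0)}$ and $\Delta=(\Tr Y^2)_{(1)}$. The matrix entries of these operators are polynomials in $N$, so we may compute them for large integer $N$. Let $x_i$ be the eigenvalues of $X$ and $a$ their Vandermonde determinant. Then
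\[
\textstyle\nabla=a^{-1}(\sum_i\partial_i)\,a,\qquad\Delta=a^{-1}(\sum_i\partial_i^2)\,a,\qquad a\chi_\mu=\det(x_i^{\mu_j+N-j}).
\]
In one variable, $(\ad\partial_x^2)^r(x^{2r})=P_r(x\partial_x)$ with $P_r$ a polynomial of degree $r$. So $(\ad\Delta)^r(w_{2r})$ is diagonal in the Schur basis for all $N$. Up to a constant, its eigenvalue on $\chi_\mu$ is
\[
\textstyle\sum_j\bigl(P_r(\mu_j+N-j)-P_r(N-j)\bigr).
\]
These numbers determine all moments of a finitely supported signed measure, and this measure determines $\mu$. Therefore $I\cap\Lambda$ is spanned by Schur functions.

Next, with $\operatorname{ct}$ denoting the content of a box,
\[
\textstyle w_1\chi_\mu=\sum_\square\chi_{\mu+\square},\qquad\nabla\chi_\mu=\sum_\square(N+\operatorname{ct}\square)\,\chi_{\mu-\square}.
\]
So the set of $\mu$ with $\chi_\mu\in I$ is closed under adding boxes, and under removing boxes of content other than $-N$. It is nonempty by Lemma \ref{lem:meet} and does not contain the empty partition. Distinct corners have distinct contents, so each minimal element is a rectangle whose corner has content $-N$. Such rectangles are nested. Hence there is exactly one minimal element.
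\end{proof}

\subsection{A nilpotency lemma}

Like \cite{He}, we study zero modes on a lowest subspace, following Zhu \cite{Zhu}. We minimize the twist rather than the conformal weight. The relevant modes then obey simple exact relations.

\begin{lemma}\label{lem:nil}
Let $M\ne0$ be an $\cH_N$-module on which $\tw$ is diagonalizable with eigenvalues in $\Z_{\ge0}$. If the field of some $\chi_\mu$ acts by zero on $M$, then $M$ has a nonzero vector of twist zero.
\end{lemma}

\begin{proof}
Let $M'$ be the lowest eigenspace of $\tw$. The fields $w_p(z)$ commute, and their nonnegative modes kill $M'$. So the field of any differential polynomial in the $w_p$ is regular at $z=0$ on $M'$.

We have $W^\pm(x^k)=\Tr\psi^\pm X^k$. Define $\Theta_k\in\bW_{k+2}$, of twist $2$, by
\[
(k+1)\Theta_k=\bigl(G^+(y)_{(0)}-\partial\circ G^+(y)_{(1)}\bigr)W^-(x^{k+1}),\qquad k\ge0.
\]
Its abelianization is $X^k(\psi^+\psi^--Y\partial X)$. By \eqref{eq:N4}, $\Theta_0=-L-\frac12\partial J(xy)$, so $(\Theta_0)_{(1)}=-\tw$.

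Let $\eta_\pm$ be odd variables, and put $w_0=N$. Define a linear map $\pi$ from $\C[x,\eta_+,\eta_-]$ to $\operatorname{End}M'$ by
\[
\pi(x^k)=(w_k)_{(-1)},\quad\pi(\eta_\pm x^k)=W^\pm(x^k)_{(0)},\quad\pi(\eta_+\eta_-x^k)=(\Theta_k)_{(1)}.
\]
The operators $\mathsf Q^\pm=G^\pm(y)_{(1)}$ and $\mathsf E=(\Tr X^2Y)_{(0)}$ also preserve the twist. We claim that
\begin{equation}\label{eq:inter}
[\mathsf Q^\pm,\pi(f)]=\pi(\eta_\pm\partial_xf),\qquad[\mathsf E,\pi(f)]=\pi(x^2\partial_xf).
\end{equation}

The commutator formula gives
\[
[\mathsf Q^\pm,\pi(x^k)]=k\pi(\eta_\pm x^{k-1}),\qquad[\mathsf Q^+,\pi(\eta_-x^k)]=k\pi(\eta_+\eta_-x^{k-1}).
\]
For $k=0$ the second equation uses $G^+(y)_{(0)}\Tr\psi^-=\partial\Tr Y$ and $G^+(y)_{(1)}\Tr\psi^-=\Tr Y$. The other cases of the first identity in \eqref{eq:inter} follow, since $\mathsf Q^+$ and $\mathsf Q^-$ anticommute and square to zero.

For $f=x^k$ and $f=\eta_\pm x^k$, the second identity involves only single contractions and is immediate. For the last case, put $r_k=\mathsf E\Theta_k-k\Theta_{k+1}\in F_{k+3}$. After abelianization $\mathsf E$ acts by $X\mapsto X^2$ and $Y\mapsto-2XY$, so it kills $Y\partial X$. Thus the leading term of $r_k$ is a single trace with zero abelianization, and $r_k\in F_{k+2}$. An even monomial of charge $k+1$ in $F_{k+2}$ can only involve the $w_p$ and their derivatives. So $(r_k)_{(1)}$ vanishes on $M'$, and \eqref{eq:inter} is proved.

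Put $\mathsf D=\frac12[\mathsf Q^+,[\mathsf Q^-,\mathsf E]]$. By \eqref{eq:inter}, $[\mathsf D,\pi(f)]=\pi(\eta_+\eta_-\partial_xf)$. In particular
\[
(\ad\mathsf D)^2\pi(x^k)=0,\qquad[\mathsf D,\pi(x)]=-\tw.
\]
By hypothesis, $\chi_\mu$ vanishes when each $w_k$ is replaced by $\pi(x^k)$. Apply $(\ad\mathsf D)^m$ to this relation, where $m=|\mu|$. All monomials with fewer than $m$ factors are killed. The only other monomial is $w_1^m$, and its coefficient in $\chi_\mu$ is positive. Hence $\tw^m=0$ on $M'$.
\end{proof}

\subsection{The classification}

Let $\cV(\fgl_{k|l})$ be the $Q$-cohomology of the $\mathrm{GL}_{k|l}$-invariants in the free field algebra generated by supermatrices $X,Y,\psi^\pm$. Evaluating traces as supertraces gives a homomorphism $\cH_{k-l}\to\cV(\fgl_{k|l})$.

All invariants are polynomials in supertraces, because the functor from the Deligne category is full \cite[\S2.3]{Zeng}. By \cite{BR}, $\chi_\mu$ vanishes on $\fgl_{k|l}$ when $\mu_{k+1}>l$, and the other $\chi_\mu$ remain linearly independent. The cochains of twist zero are even, so they all survive in cohomology. Thus in twist zero the homomorphism is surjective, with kernel $\Lambda_{k|l}$.

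\begin{proof}[Proof of Theorem \ref{thm:ideals}]
Let $I$ be a nonzero proper ideal. By Lemma \ref{lem:schur}, $N\in\Z$ and $I\cap\Lambda=\Lambda_{k|l}$ for some $k-l=N$. Let $I'\subset I$ be the ideal generated by the Schur function of the corresponding rectangle. The same lemma gives $I'\cap\Lambda=\Lambda_{k|l}$. So $I/I'$ has no vector of twist zero, and $I=I'$ by Lemma \ref{lem:nil}.

Conversely, for any $k,l\geq0$ with $k-l=N$, the kernel $I_{k|l}$ meets $\Lambda$ in $\Lambda_{k|l}$. So it is the ideal just described. The strict inclusions follow from $\Lambda_{k|l}\supsetneq\Lambda_{k+1|l+1}$. Finally, the cokernel of $\cH_N\to\cV(\fgl_{k|l})$ is a module over $\cH_N/I_{k|l}$ with no vector of twist zero. It vanishes by Lemma \ref{lem:nil}.
\end{proof}

\begin{corollary}\label{cor:simple}
The algebra $\cW_\nu$ is simple if and only if $\nu\notin\{0,1,4,9,\dots\}$. For $n\ge2$, the ideals of $\cW_{n^2}$ form a chain and are determined by their vectors of twist zero. The maximal one is generated by the Cayley--Hamilton vector $\chi_{(1^{n+1})}$, and the quotient is $\cV(\fsl_n)$.
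\end{corollary}

\begin{proof}
At $d=1$ the Fock space $\cF$ is irreducible under its modes, with only scalar endomorphisms. So the ideals of $\cF\otimes\cW_\nu$ are the spaces $\cF\otimes I$ with $I$ an ideal of $\cW_\nu$. We also have $\cV(\fgl_n)=\cF\otimes\cV(\fsl_n)$. At $N=n$ the vector $\chi_{(1^{n+1})}$ is killed by $\nabla$, so it lies in $\cW_{n^2}$. This settles all $\nu\ne0$.

For $\nu=0$, work at $(d,s,\lambda)=(1,0,1)$ with $w_p=\tr X^p$. The vector $f=w_4-4w_1w_3+3w_2^2$ is killed by $(\tr Y)_{(0)}$. The ideal it generates is spanned by the vectors $a_{(m)}f$. In weight zero these are complete contractions of $f$ with products of traces having four letters $\partial^kY$ in total. If one of these traces has a single letter, the result is zero because $(\tr Y)_{(0)}f=0$. Otherwise at most four traces take part. Then one of the four contractions splits a trace and contributes $s=0$. So the ideal is proper.
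\end{proof}

\begin{remark}
Together with Theorem \ref{thm:pres}, this gives a finite presentation of $\cV(\fsl_n)$. The algebra $\cW_0$ is a different specialization from $\cH_0$, and we do not classify its ideals.
\end{remark}

\section{Rigidity}\label{sec:rigid}

\subsection{Algebras with the same generators}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Strong generation implies that $V$ satisfies the hypotheses of Lemma \ref{lem:cubic}, and that $\dim V_h\le\dim(\cW_\nu)_h$ for all $h$. The first line of \eqref{eq:cubic} is nonzero by assumption, so $\tau\ne0$. After rescaling, Theorem \ref{thm:pres} gives a homomorphism $\phi:\cW_\nu\to V$. If $\phi$ is surjective in twist zero, its image contains every generating multiplet, and it is surjective.

(1) By Corollary \ref{cor:simple}, $\phi$ is injective. It is bijective by the dimension bound.

(3) By Corollary \ref{cor:simple}, the image of $\phi$ maps onto $\cV(\fsl_n)$. The twist zero part of $\cV(\fsl_n)$ is a polynomial ring on generators of degrees $2,\dots,n$, and that of $V$ is a quotient of such a ring. So $\phi$ is surjective in twist zero, and in twist zero its kernel agrees with the maximal ideal. Hence the kernel is the maximal ideal.

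(2) The two characters agree, so we only need surjectivity. The twist zero part of $V$ is a polynomial ring $\C[w_2',w_3',\dots]$. It suffices to show that $w_k'$ occurs in $\phi(w_k)$ for every $k$. Suppose that this first fails at $k=p+1\ge4$. Then $\ker\phi$ contains a homogeneous element
\[
\Phi=w_{p+1}-P(w_2,\dots,w_{p-1}).
\]
By \eqref{eq:raise}, it also contains an element $w_{p+2}-\widehat P(w_2,\dots,w_p)$. By equivariance, both remain in the kernel when $x$ is replaced by $v=x+\sigma y$.

Let $\mathcal R(V)$ be the quotient of the commutative algebra $V/V_{(-2)}V$ by the ideal generated by the images of the $G_{(0)}$. This construction is functorial. For a freely generated algebra it gives the polynomial ring on the bottom components of the multiplets. In particular, a vector of weight $h$ in $F_{2h-1}\cW_\nu$ maps to zero.

Let $a_k(\sigma)$ be the image of $W(v^k)$ in $\mathcal R(V)$, and let dots denote derivatives in $\sigma$. By the minimality of $p$, the values of $a_k,\dot a_k,\ddot a_k$ at $\sigma=0$ are algebraically independent for $2\le k\le p$. Apply $W(y^3)_{(0)}$ to the relation $\Phi$ and use \eqref{eq:lead}. With $\Phi_k=\partial\Phi/\partial w_k$, we get
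\[
\sum_{k=2}^{p+1}\Phi_k(a)\Bigl(\frac{\ddot a_{k+1}}{k+1}-\frac k2\,\ddot a_2\,a_{k-1}\Bigr)=0,
\]
where $\Phi_p=0$, $\Phi_{p+1}=1$ and $a_{p+2}=\widehat P(a_2,\dots,a_p)$.

First derivatives enter only through the Hessian of $\widehat P$, which must therefore vanish. As $\widehat P$ has degree $p+2$ in variables of degree at most $p$, this forces $\widehat P=0$. The coefficients of $\ddot a_3,\dots,\ddot a_p$ now give $\Phi_2=\dots=\Phi_{p-1}=0$. What remains is $\ddot a_2a_p=0$, a contradiction.
\end{proof}

\begin{remark}
The proof uses only that $\tau\ne0$. In this form, (2) also covers $\nu=1,4$, where the two-point function always vanishes. The condition $\tau\neq0$ cannot be dropped. Rescaling $\bW_p$ by $t^{p-2}$ and letting $t\to0$ gives a freely generated algebra with the same fields and $\tau=0$.
\end{remark}

\subsection{Quantizations of the planar vertex Poisson algebra}

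A \emph{graded deformation quantization} of $\cP$ is a vertex algebra $\cB=\bigoplus_h\cB_h$ over $\C[[d]]$, graded by weight, with each $\cB_h$ free of finite rank. It comes with a graded isomorphism $\cB/d\cB\cong\cP$ of vertex Poisson algebras. Isomorphisms of quantizations are required to reduce to the identity of $\cP$.

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Let $K=\C((d^{1/2}))$. We first find an $\cN=4$ structure inside $\cB\otimes K$. As $\fsl_2$-modules,
\[
\cP_{1/2}=0,\quad\cP_1=S^2,\quad\cP_{3/2}^{\rm odd}=2S^1,\quad\cP_2^{\rm even}=2S^4\oplus S^2\oplus2S^0.
\]

The bracket $d^{-1}a_{(0)}b$ makes $\cB_1$ a deformation of $\fsl_2$, which is trivial by Whitehead's lemma. So there is a map $J:S^2\to d^{-1}\cB_1$ that satisfies the first line of \eqref{eq:N4}, with $dJ$ lifting the planar currents. The planar bracket shows that $\kappa\in d^{-1}+\C[[d]]$. By complete reducibility, $\cB_h\cong\cP_h[[d]]$ as $\fsl_2$-modules.

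Choose equivariant maps $G^\pm:S^1\to d^{-1}\cB_{3/2}$ with $dG^\pm$ lifting the planar supercurrents. For $i,j\in\{+,-\}$, equivariance gives
\[
G^i(u)_{(1)}G^j(v)=\varepsilon^{ij}J(uv),\qquad G^i(u)_{(0)}G^j(v)=\sigma^{ij}\partial J(uv)-\omega L^{ij},
\]
with scalars $\varepsilon^{ij},\sigma^{ij}$ and invariant vectors $L^{ij}$. By skew-symmetry, $\varepsilon^{ij}$ and $L^{ij}$ are antisymmetric. Rescale $G^+$ so that $\varepsilon^{+-}=1$, and put $L=L^{+-}$. Applying $J_{(1)}$ to the first equation gives $G^i(u)_{(2)}G^j(v)=\kappa\omega\varepsilon^{ij}$. Applying $J_{(2)}$ to the second gives $\sigma^{ij}=\varepsilon^{ij}/2$, since $\kappa\ne0$. So \eqref{eq:N4} holds.

The products with $L=G^+(x)_{(0)}G^-(y)-\frac12\partial J(xy)$ are now forced. The commutator formula determines $J_{(m)}L$. Next,
\[
G^+(x)_{(m)}G^+(x)_{(0)}G^-(y)=-G^+(x)_{(0)}G^+(x)_{(m)}G^-(y)
\]
is zero for $m=0$ and is known for $m>0$. This determines $G^+_{(m)}L$, and $G^-_{(m)}L$ is found in the same way. The commutator formula then determines $L_{(m)}L$. The same calculation is valid in $\cW_{\kappa+1}$, so all these products are the standard ones.

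Lift the cubic generator to an equivariant map $W':S^3\to\cB_{3/2}$. By weight, charge and parity, $W'(x^3)$ is killed by $G^\pm(x)_{(0)}$ and all $G_{(1)}$. So $L_{(1)}W'=\frac32W'$ by \eqref{eq:twist}. The derivation $\partial-L_{(0)}$ kills $L$ and therefore commutes with $L_{(1)}$. It maps $W'$ into $\cB_{5/2}$, where $L_{(1)}\equiv\frac52$ modulo $d$. Hence it kills $W'$. So $J,G^\pm,W'$ generate an $\cN=4$ vertex algebra over $K$ whose $L_0$ is the given grading.

This algebra satisfies the hypotheses of Lemma \ref{lem:cubic}, because $dL$ and $d^2C$ reduce to a basis of the even invariants of $\cP_2$. So $W'$ has some type $\tau$. Put $\nu=\kappa+1$ and $d'=1/\nu\in d+d^2\C[[d]]$. The cubic generator of $\widetilde\cW_{d'}$ has type $(d')^3$. Comparing planar limits in the first line of \eqref{eq:cubic} gives $\tau\in d^3+d^4\C[[d]]$. After multiplying $W'$ by a unit congruent to $1$, we may assume that $\tau=(d')^3$.

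Theorem \ref{thm:pres} now gives a homomorphism $\widetilde\cW_{d'}\otimes K\to\cB\otimes K$. It sends the generators of degrees $2$ and $3$ to elements of $\cB$ with the same planar limit. By \eqref{eq:raise} and \eqref{eq:mult}, the same is true of all generators. So it maps $\widetilde\cW_{d'}$ into $\cB$ and reduces to the identity of $\cP$. By Nakayama's lemma it is an isomorphism. The series $d'$ is unique, since the level of the currents in $\cB_1$ determines it.
\end{proof}

Thus, in cohomology, the planar Wick contractions determine all non-planar corrections once the central charge is fixed.

\begin{thebibliography}{99}

\bibitem{BG} C.~Beem and N.~Garner, \emph{On the semi-infinite cohomology of graded-unitary vertex algebras}, arXiv:2509.10364.

\bibitem{Beem} C.~Beem, M.~Lemos, P.~Liendo, W.~Peelaers, L.~Rastelli and B.~C. van Rees, \emph{Infinite chiral symmetry in four dimensions}, Comm. Math. Phys. \textbf{336} (2015), 1359--1433.

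\bibitem{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem{BM} F.~Bonetti and C.~Meneghelli, \emph{A universal W-algebra for $\cN=4$ super Yang--Mills}, arXiv:2506.15678.

\bibitem{CG} K.~Costello and D.~Gaiotto, \emph{Twisted holography}, arXiv:1812.09257.

\bibitem{Cou} K.~Coulembier, \emph{Tensor ideals, Deligne categories and invariant theory}, Selecta Math. \textbf{24} (2018), 4659--4710.

\bibitem{EKR} P.~Etingof, D.~Kalinov and E.~Rains, \emph{New realizations of deformed double current algebras and Deligne categories}, arXiv:2005.13604.

\bibitem{GL} M.~R. Gaberdiel and W.~Li, \emph{Structure of the $\cN=4$ chiral algebra}, arXiv:2506.14655.

\bibitem{He} Y.~He, \emph{Casimir multiplets suffice: strong generation in $\cN=4$ $SU(N)$ SYM}, arXiv:2610.24594.

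\bibitem{Lin} A.~R. Linshaw, \emph{Universal two-parameter $\cW_\infty$-algebra and vertex algebras of type $\cW(2,3,\dots,N)$}, Compos. Math. \textbf{157} (2021), 12--82.

\bibitem{Loday} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.

\bibitem{Zeng} K.~Zeng, \emph{Large $N$ vertex algebras via Deligne category}, arXiv:2503.03004.

\bibitem{Zhu} Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
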